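\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\renewcommand{\proofname}{\bfseries Proof}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Aop}{A^\circ}
\newcommand{\Prj}{\mathsf{Prj}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\FC}{\mathsf{FlatCot}}
\newcommand{\GFlat}{\mathsf{GFlat}}
\newcommand{\Gor}{\mathsf{Gor}}
\newcommand{\StGor}{\mathsf{StGor}}
\newcommand{\Ktac}{\mathsf{K}_{\textnormal{tac}}}
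\newcommand{\KFtac}{\mathsf{K}_{\textnormal{F-tac}}}
\newcommand{\Kpac}{\mathsf{K}_{\textnormal{pac}}}
\newcommand{\Ftac}{\textnormal{\bfseries F}-totally acyclic}
\newcommand{\Dtac}{\textnormal{\bfseries D}-totally acyclic}
\newcommand{\lra}{\longrightarrow}

\title[Total acyclicity without coherence]{Total acyclicity without
coherence: the flat--cotorsion theory over rings of cardinality less
than $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a right coherent ring, the Gorenstein flat-cotorsion modules are
known to be the cotorsion Gorenstein flat modules. We prove this,
without coherence, for all rings of cardinality less than
$\aleph_\omega$, and we show that it fails for a commutative ring of
cardinality $\aleph_\omega$. The key step is that below
$\aleph_\omega$ every totally acyclic complex of projective modules is
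\Ftac. Over such rings, therefore, Gorenstein projective modules are
Gorenstein flat, and their stable category is equivalent to that of
the cotorsion Gorenstein flat modules.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix a unital ring $A$. Total acyclicity of a complex of flat-cotorsion
$A$-modules can be tested by mapping it into flat-cotorsion modules or
by tensoring it with injective modules. The first test defines the
Gorenstein flat-cotorsion modules, and the second leads to the
Gorenstein flat modules. Christensen, Estrada, and Thompson
\cite[thms.~4.4 and 5.2]{CET} prove that the tests agree if $A$ is
right coherent, and that one then has
\begin{equation*}
  \tag{$\ast$}
  \Gor_{\FC}(A) \:=\: \Cot(A)\cap\GFlat(A)\:.
\end{equation*}
They deduce several triangulated equivalences; one of them compares
the stable category of these modules to that of the Gorenstein
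projective modules, under the further assumption that flat modules
have finite projective dimension. The containment ``$\supseteq$'' in
$(\ast)$ was later proved for all rings by Christensen, Estrada,
Liang, Thompson, Wu, and Yang \cite[sec.~5]{CELTWY}, but their
converse still requires coherence.

In this paper we determine the cardinalities for which coherence can
be dropped. Theorem~\ref{thm:main} says that \emph{the two tests
agree, and $(\ast)$ holds, for every ring of cardinality less than
$\aleph_\omega$.} For these rings all the equivalences just mentioned
hold with no further assumptions; see Corollary~\ref{cor:equiv}.
Theorem~\ref{thm:sharp} says that \emph{in every cardinality
$\lambda\ge\aleph_\omega$ there is a commutative ring for which
$(\ast)$ fails.} The same ring has a Ding projective module that is
not Gorenstein flat. No axioms beyond ZFC are used.

The positive result comes from one about projective modules, which
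bears on Holm's question: Is every Gorenstein projective module
Gorenstein flat? The answer is yes for right coherent rings of finite
finitistic projective dimension, by Holm \cite[prop.~3.4]{Hol}, and
for module finite algebras over commutative noetherian rings, by Hua,
Li, and Zhang \cite{HLZ}. Dai and Zhang \cite{DZ} treat
$\aleph_1$-generated strongly Gorenstein projective modules over any
ring. In general the answer is no: Zhang \cite{Zha} has constructed a
counterexample from an abelian group of cardinality $\aleph_\omega$.
His ring is coherent, so it does satisfy $(\ast)$. We prove in
Theorem~\ref{thm:prj} that a totally acyclic complex of projective
modules is \Ftac\ whenever the ring has fewer than $\aleph_\omega$
elements, or each module in the complex has fewer than $\aleph_\omega$
generators. This settles Holm's question for all rings of cardinality
less than $\aleph_\omega$ and shows that Zhang's example cannot be
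made smaller. As far as we know, this is new even for countable rings.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
The role of coherence in \cite{CET} is to make the character dual of
an injective module flat. Our substitute is a sequence of exact
functors $\Phi_n$. The module $\Phi_n(A)$ need not be flat, but it has
a finite resolution by summands of products of free modules, and it is
algebraically compact if $|A|\le\aleph_n$. The model for $\Phi_0$ is
the classical functor $M\mapsto M^{\mathbb N}/M^{(\mathbb N)}$, whose
values are algebraically compact over countable rings; see Jensen and
Lenzing \cite[ch.~7]{JL}.

The functor $\Phi_n$ is the only non-zero cohomology of a Koszul
complex on $\aleph_n$ idempotents. Such complexes are studied in
Section~\ref{sec:koszul}, and Remark~\ref{rmk:compare} names the
earlier results on which that section is modeled. The properties of
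$\Phi_n$ are established in Section~\ref{sec:phi} and applied in
Sections~\ref{sec:prj} and \ref{sec:fc}. On $\aleph_\omega$
idempotents the Koszul complex has no cohomology left, and this yields
the example in Section~\ref{sec:sharp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul complexes of idempotents and other terminology}
\label{sec:koszul}

\noindent
Modules are left modules, and $\Aop$ is the opposite ring. The letter
$n$ denotes a non-negative integer. An ordinal is identified with the
set of its predecessors, and $|T|\le\aleph_{-1}$ means that the set
$T$ is finite. A \emph{filtration} of a set $T$ is an increasing chain
$(T_\xi)_{\xi<\mu}$ of subsets with union $T$, where $\mu$ is a limit
ordinal and $T_\xi=\bigcup_{\eta<\xi}T_\eta$ holds for limit ordinals
$\xi$.

\begin{dfn}
\label{dfn:K}
Let $S$ be a set. An \emph{$S$-group} is an abelian group $X$ equipped
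with commuting idempotent endomorphisms $e_\alpha$ for $\alpha\in S$.
For a tuple or finite set $\sigma$ of elements of $S$, let $e_\sigma$
be the product of the $e_\alpha$ with $\alpha$ in $\sigma$. For
$p\ge0$ let $K^p_S(X)$ be the group of alternating functions
$c\colon S^p\to X$ with $c(\sigma)\in e_\sigma X$ for all $\sigma$; in
particular, $K^0_S(X)=X$. The formula
\begin{equation*}
  (dc)(\alpha_0,\dots,\alpha_p) \:=\: \sum_{i=0}^p(-1)^i e_{\alpha_i}
  c(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p)
\end{equation*}
makes $K_S(X)$ a cochain complex, and its cohomology is written
$\HH^j_S(X)$.

A linear order on $S$ identifies $K_S^p(X)$ with the product of the
groups $e_\sigma X$ over the $p$-element subsets $\sigma$ of $S$.
Hence $K_S$ is an exact functor. For $\alpha\in S$ set
$(h_\alpha c)(\sigma)=c(\alpha,\sigma)$. The definition of $d$ gives
\begin{equation}
  \label{eq:h}
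  (dc)(\alpha,\sigma) \:=\: e_\alpha c(\sigma)-(dh_\alpha c)(\sigma)\:.
\end{equation}
Thus $K_S(X)$ is contractible if some $e_\alpha$ is the identity on
$X$.

We call $X$ \emph{graded} if it has a decomposition $X=\bigoplus_E X_E$,
indexed by the finite subsets $E$ of $S$, such that $e_\alpha$ is zero
on $X_E$ for $\alpha\in E$ and the identity on $X_E$ for
$\alpha\notin E$. For $T\subseteq S$ we then set
$X(T)=\bigoplus_{E\subseteq T}X_E$. Notice that $X$ is also graded as
a $T$-group: collect the summands $X_E$ according to $E\cap T$.
\end{dfn}

\begin{dfn}
An \emph{$S$-system} is a family of cochain complexes $C_T$, for
$T\subseteq S$, with compatible surjective restriction morphisms
$C_T\to C_{T'}$ for $T'\subseteq T$, such that
$C_T=\varprojlim C_{T_\xi}$ holds for every filtration $(T_\xi)$ of
every $T\subseteq S$.
\end{dfn}

For an $S$-group $X$ the complexes $K_T(X)$ form an $S$-system.

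\begin{lem}
\label{lem:glue}
Let $C$ be an $S$-system and $j$ an integer. Let $(T_\xi)_{\xi<\mu}$
be a filtration of $T\subseteq S$ with $\HH^{j-1}(C_{T_\xi})=0$ for
all $\xi$. A $j$-cocycle $c$ in $C_T$ is a coboundary if its
restriction to each $T_\xi$ is a coboundary.
\end{lem}

\begin{proof}
It suffices to find compatible elements $b_\xi$ of $C_{T_\xi}$ with
$db_\xi=c|_{T_\xi}$. Choose $b_0$ arbitrarily with this property, and
pass to the limit at limit ordinals. Given $b_\xi$, choose $b'$ with
$db'=c|_{T_{\xi+1}}$. The difference $b'|_{T_\xi}-b_\xi$ is a
$(j-1)$-cocycle, so it equals $du$ for some $u$. Lift $u$ to
$\tilde u$ in $C_{T_{\xi+1}}$ and set $b_{\xi+1}=b'-d\tilde u$.
\end{proof}

\begin{lem}
\label{lem:upper}
Let $C$ be an $S$-system with $\HH^j(C_F)=0$ for all $j\ge1$ and all
finite $F\subseteq S$. For $m\ge-1$ and $T\subseteq S$ with
$|T|\le\aleph_m$ one has $\HH^j(C_T)=0$ for all $j\ge m+2$.
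\end{lem}

\begin{proof}
The case $m=-1$ is the assumption. For $m\ge0$ the set $T$ has a
filtration by sets of cardinality at most $\aleph_{m-1}$. By
induction, $\HH^{j-1}$ and $\HH^j$ vanish on these sets for
$j\ge m+2$, so Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{prp}
\label{prp:K}
Let $X$ be an $S$-group.
\begin{enumerate}
\item[(a)] If $|S|\le\aleph_m$ with $m\ge-1$, then $\HH^j_S(X)=0$
  holds for $j\ge m+2$.
\item[(b)] If $|S|\ge\aleph_n$ and $X$ is graded, then $\HH^j_S(X)=0$
  holds for $j\le n$.
\item[(c)] If $|S|=\aleph_n$ and $X$ is graded with $X_E\ne0$ for all
  $E$, then $\HH^{n+1}_S(X)\ne0$.
\end{enumerate}
\end{prp}

\begin{proof}
(a): For a finite set $F\subseteq S$ the $F$-group $X$ is graded, since
finitely many commuting idempotents split simultaneously. The complex
$K_F(X_F)$ is concentrated in degree $0$, and $K_F(X_E)$ is
contractible for $E\ne F$. Now apply Lemma~\ref{lem:upper}.

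(b): Given a cochain $c$, call $T\subseteq S$ \emph{$c$-closed} if
$c(\sigma)$ belongs to $X(T)$ for all tuples $\sigma$ from $T$. Let
$c$ be a $j$-cocycle and $T\ne S$ a $c$-closed set. For
$\alpha\in S\setminus T$ the map $e_\alpha$ is the identity on $X(T)$,
so \eqref{eq:h} yields $c|_T=d\bigl((h_\alpha c)|_T\bigr)$. That is,
$c|_T$ is a coboundary.

We argue by induction on $n$. A $0$-cocycle $c$ has a finite
$c$-closed set, whence it is zero; this settles the case $n=0$. Let
$n\ge1$, identify $S$ with a cardinal $\mu\ge\aleph_n$, and let $c$ be
a $j$-cocycle with $j\le n$. For $\xi<\mu$ let $T_\xi$ be the smallest
$c$-closed set that contains $\omega_{n-1}\cup\xi$. Each tuple forces
only finitely many elements into this set, so $(T_\xi)$ is a
filtration of $S$ with $\aleph_{n-1}\le|T_\xi|<\mu$. As shown above,
each $c|_{T_\xi}$ is a coboundary, and by induction one has
$\HH^{j-1}_{T_\xi}(X)=0$. By Lemma~\ref{lem:glue}, $c$ is a coboundary.

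(c): We again use induction on $n$ and identify $S$ with
$\kappa=\omega_n$. For $n=0$ choose non-zero elements
$y_m\in X_{\{0,\dots,m-1\}}$ for $m\ge0$, and set
$c(\alpha)=\sum_{m\le\alpha}y_m$. This is a $1$-cocycle, as
$e_\alpha c(\beta)=c(\alpha)=e_\beta c(\alpha)$ holds for
$\alpha<\beta$. An element $b\in X$ with $db=c$ would have every $y_m$
as a component, which is impossible in a direct sum.

Let $n\ge1$. For $\delta<\kappa$ set
$Y_\delta=\bigoplus_{\max E=\delta}X_E$, and let
$\pi_\delta\colon X\to Y_\delta$ be the projection. One has
$X(\delta+1)=X(\delta)\oplus Y_\delta$, and $Y_\delta$ is a graded
$\delta$-group with all components non-zero. For each $\delta$ in
$\Delta=\{\delta\mid\omega_{n-1}\le\delta<\kappa\}$ the induction
hypothesis provides an $n$-cocycle $z_\delta$ in $K_\delta(Y_\delta)$
that is not a coboundary. Since $e_\delta$ annihilates $Y_\delta$, one
has $K_{\delta+1}(Y_\delta)=K_\delta(Y_\delta)$, so $z_\delta$ is also
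a cocycle on $\delta+1$.

We construct compatible $(n+1)$-cocycles $c_\gamma$ in
$K_\gamma(X(\gamma))$, for $\gamma\le\kappa$, such that $c_{\gamma+1}$
has values in $X(\gamma)$. Set $c_0=0$ and take unions at limit
ordinals. Let $\gamma<\kappa$ and assume that $c_\gamma$ is given. As
$|\gamma|\le\aleph_{n-1}$ holds, part (a) yields $w$ in
$K^n_\gamma(X(\gamma))$ with $dw=c_\gamma$. If $\gamma=\delta+1$ with
$\delta\in\Delta$, then $c_\gamma$ has values in $X(\delta)$; in this
case we first choose $w$ with values in $X(\delta)$ and then replace
it by $w+z_\delta$. Extend $c_\gamma$ to an alternating function by
\begin{equation*}
  c_{\gamma+1}(\gamma,\sigma)=w(\sigma)\quad\text{for }\sigma\in\gamma^n\:.
\end{equation*}
Since $e_\gamma$ is the identity on $X(\gamma)$, this is a cochain,
and it is a cocycle by \eqref{eq:h}. The resulting cocycle
$c=c_\kappa$ satisfies
\begin{equation*}
  \pi_\delta\, c(\delta+1,\sigma)=z_\delta(\sigma)
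  \quad\text{for all }\delta\in\Delta\text{ and }\sigma\in\delta^n\:.
\end{equation*}

Suppose that $c=db$ holds for some $b\in K^n_\kappa(X)$. As $\kappa$
is regular, there are ordinals
$\omega_{n-1}=\delta_0<\delta_1<\cdots<\kappa$ such that $b$ maps
tuples from $\delta_i$ into $X(\delta_{i+1})$. As $\kappa$ is also
uncountable, $\delta=\sup_i\delta_i$ belongs to $\Delta$, and it is
$b$-closed. For $\sigma\in\delta^n$ one thus has
$\pi_\delta b(\sigma)=0$, and \eqref{eq:h} gives
\begin{equation*}
  z_\delta(\sigma)=\pi_\delta(db)(\delta+1,\sigma)
  =-\bigl(d(\pi_\delta h_{\delta+1}b)\bigr)(\sigma)\:.
\end{equation*}
This exhibits $z_\delta$ as a coboundary in $K_\delta(Y_\delta)$, a
contradiction.
\end{proof}

\begin{rmk}
\label{rmk:compare}
The statements above are variations on known results.
\begin{enumerate}
\item Lemma~\ref{lem:upper} is a form of Goblot's theorem \cite{Gob}
  on the vanishing of derived limits, and Proposition~\ref{prp:K}(c)
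  is akin to Mitchell's theorem \cite{Mit} that Goblot's bound is
  attained. The use of a $b$-closed ordinal is a device familiar from
  Eklof and Fuchs \cite{EF}.
\item Proposition~\ref{prp:K} parallels the behavior of the cohomology
  of locally finite abelian groups with coefficients in induced
  modules; see Dicks, Kropholler, Leary, and Thomas \cite{DKLT} and
  the references there. The counterpart of part (b) is
  \cite[cor.~6.9]{DKLT}, on which Zhang's example \cite{Zha} rests.
\end{enumerate}
We have given proofs because it is essential in the sequel that the
groups $X_E$ are allowed to vary with $E$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact functor with compact values}
\label{sec:phi}

\noindent
In this section $n$ is fixed, $\kappa$ is $\omega_n$, and $D$ is the
set of finite subsets of $\kappa$.

\begin{dfn}
\label{dfn:Phi}
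For an abelian group $M$, view $M^{(D)}$ as the graded $\kappa$-group
with all components equal to $M$. Set
\begin{equation*}
  \Phi(M)\:=\:\Phi_n(M)\:=\:\HH^{n+1}_\kappa(M^{(D)})\:.
\end{equation*}
\end{dfn}

By Proposition~\ref{prp:K} the complex $K_\kappa(M^{(D)})$ has no
other cohomology, so $\Phi$ is an exact additive functor. For a
subgroup $U$ of $M$ we regard $\Phi(U)$ as a subgroup of $\Phi(M)$;
this operation commutes with finite intersections. If $M$ is an
$A$-module, then so is $\Phi(M)$. Moreover, $\Phi$ takes the map
$M^r\to M^s$ given by a finite matrix over $A$ to the map
$\Phi(M)^r\to\Phi(M)^s$ given by the same matrix, and it preserves the
kernel and the image.

\begin{prp}
\label{prp:exact}
Let $P$ be a complex of projective $A$-modules and $M$ an $A$-module.
If $\Hom_A(P,M^{(J)})$ is acyclic for every set $J$, then
$\Hom_A(P,\Phi(M))$ is acyclic.
\end{prp}

\begin{proof}
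The class $\mathsf B$ of modules $L$ with $\Hom_A(P,L)$ acyclic is
closed under products, direct summands, and cokernels of
monomorphisms. Set $K=K_\kappa(M^{(D)})$, and let $Z^p$ be the module
of $p$-cocycles in $K$. Each $K^p$ is a product of direct sums of
copies of $M$, so it belongs to $\mathsf B$. In view of the exact
sequence
\begin{equation*}
  0\lra K^0\lra\cdots\lra K^n\lra Z^{n+1}\lra\Phi(M)\lra0
\end{equation*}
it suffices to show that $Z^{n+1}$ is a direct summand of $K^{n+1}$.

Set $Z=Z^{n+2}$. The complex $\Hom_A(Z,K)$ is $K_\kappa(X)$ for the
$\kappa$-group $X=\Hom_A(Z,M^{(D)})$, so by
Proposition~\ref{prp:K}(a) it is exact in degree $n+2$. The inclusion
$Z\to K^{n+2}$ is a cocycle of that degree, whence it equals $ds$ for
an $A$-linear map $s\colon Z\to K^{n+1}$. Thus $d\colon K^{n+1}\to Z$
is a split surjection, and its kernel is $Z^{n+1}$.
\end{proof}

The next result is the heart of the matter.

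\begin{prp}
\label{prp:sat}
Let $(U_\alpha)_{\alpha<\kappa}$ be subgroups of an abelian group $M$.
For $E\in D$ set $U_E=\bigcap_{\alpha\in E}U_\alpha$, with
$U_\varnothing=M$.
\begin{enumerate}
\item[(a)] If $U_E\ne0$ holds for all $E\in D$, then one has
  $\bigcap_{\alpha<\kappa}\Phi(U_\alpha)\ne0$.
\item[(b)] Let $(x_\alpha)_{\alpha<\kappa}$ be elements of $\Phi(M)$.
  If any finitely many of the cosets $x_\alpha+\Phi(U_\alpha)$ have a
  common element, then they all have a common element.
\end{enumerate}
\end{prp}

\begin{proof}
(a): Consider the graded $\kappa$-subgroup $X=\bigoplus_{E\in D}U_E$
of $M^{(D)}$. The quotient $M^{(D)}/X$ is graded, so by
Proposition~\ref{prp:K}(b) the map $\HH^{n+1}_\kappa(X)\to\Phi(M)$ is
injective. By Proposition~\ref{prp:K}(c) its image is non-zero. Given
$\alpha<\kappa$, write $X=X'\oplus X''$, where $X'$ is the sum of the
components with $\alpha\in E$ and $X''$ is the sum of the others. The
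complex $K_\kappa(X'')$ is contractible, as $e_\alpha$ is the identity
on $X''$, and $X'$ is contained in $U_\alpha^{(D)}$. It follows that
the image of $\HH^{n+1}_\kappa(X)$ lies in $\Phi(U_\alpha)$.

(b): We first prove that $\varprojlim^1_{E\in D}\Phi(U_E)$ is zero.
Recall that the derived limits of an inverse system $(G_E)$ are the
cohomology groups of its Roos complex, whose term in degree $q$ is
$\prod_{E_0\subseteq\cdots\subseteq E_q}G_{E_0}$; see Jensen
\cite[\S4]{Jen}. For $T\subseteq\kappa$, form the Roos complex of the
inverse system of complexes $E\mapsto K_T(U_E^{(D)})$, indexed by the
finite subsets $E$ of $T$. This is a first quadrant double complex
with terms
\begin{equation*}
  C_T^{q,p}\:=\prod_{E_0\subseteq\cdots\subseteq E_q\subseteq T}
  K^p_T(U_{E_0}^{(D)})\:.
\end{equation*}
Let $C_T$ be its total complex. In each degree, $C_T$ is a product of
groups indexed by data $(E_0,\dots,E_q,\sigma)$ that involve only
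finitely many elements of $T$, and restriction to a subset is a
projection. Hence the complexes $C_T$ form a $\kappa$-system.

If $F$ is finite, then the index set has a largest element, namely
$F$, so $C_F$ is quasi-isomorphic to $K_F(U_F^{(D)})$. By
Proposition~\ref{prp:K}(a) that complex has no cohomology in positive
degrees. Lemma~\ref{lem:upper} now yields $\HH^{n+2}(C_\kappa)=0$. On
the other hand, the cohomology of $C_\kappa^{q,p}$ in the
$p$-direction is concentrated in degree $p=n+1$, where it is the Roos
complex of the system $(\Phi(U_E))_{E\in D}$. Thus one has
\begin{equation*}
  \varprojlim\nolimits^1_{E\in D}\Phi(U_E)\:\cong\:\HH^{n+2}(C_\kappa)\:=\:0\:.
\end{equation*}

For each $E\in D$ choose $x_E\in\Phi(M)$ that belongs to
$x_\alpha+\Phi(U_\alpha)$ for all $\alpha\in E$. For $E\subseteq E'$
the difference $x_{E'}-x_E$ lies in
$\bigcap_{\alpha\in E}\Phi(U_\alpha)=\Phi(U_E)$, and these differences
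form a Roos $1$-cocycle. Hence there are elements $y_E\in\Phi(U_E)$
with $x_{E'}-x_E=y_{E'}-y_E$ for all $E\subseteq E'$. The element
$x_E-y_E$ is independent of $E$, and it lies in all the cosets.
\end{proof}

\begin{cor}
\label{cor:compact}
Let $M$ be an $A$-module. Consider a system of $A$-linear equations
with constants in $\Phi(M)$, such that every finite subsystem has a
solution in $\Phi(M)$. If $|A|\le\aleph_n$, or if there are at most
$\aleph_n$ equations, then the system has a solution in $\Phi(M)$.
\end{cor}

\begin{proof}
Well-order the unknowns. We assign values to them one at a time, in
such a way that all finite subsystems remain solvable. This property
persists at limit stages, since a finite subsystem involves only
finitely many unknowns.

Let $t$ be the first unknown without a value, and substitute the
values already chosen. For a finite subsystem $v$ and a module $L$,
let $W_v(L)\subseteq L$ be the group of values taken by $t$ in
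solutions in $L$ of the homogeneous system associated to $v$. It is a
coordinate projection of the kernel of a finite matrix, so one has
$W_v(\Phi(M))=\Phi(W_v(M))$. The values taken by $t$ in solutions of
$v$ itself form a coset $c_v$ of this group, and
$c_{v\cup v'}\subseteq c_v\cap c_{v'}$ holds. In particular, two
cosets $c_v$ of the same subgroup are equal. Under either assumption
there are at most $\aleph_n$ distinct groups $W_v(M)$, and hence at
most $\aleph_n$ distinct cosets $c_v$. By
Proposition~\ref{prp:sat}(b) they have a common element, which we
assign to $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Totally acyclic complexes of projective modules}
\label{sec:prj}

\noindent
An acyclic complex $P$ of projective $A$-modules is \emph{totally
acyclic} if $\Hom_A(P,Q)$ is acyclic for all projective modules $Q$;
its cycles are the \emph{Gorenstein projective} modules. An acyclic
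complex $F$ of flat $A$-modules is \emph{\Ftac} if $I\otimes_AF$ is
acyclic for all injective $\Aop$-modules $I$; its cycles are the
\emph{Gorenstein flat} modules.

\begin{thm}
\label{thm:prj}
Let $P$ be a complex of projective $A$-modules such that $\Hom_A(P,Q)$
is acyclic for every projective module $Q$. Assume that
$|A|<\aleph_\omega$ holds, or that each module $P_i$ is generated by
fewer than $\aleph_\omega$ elements. Then $I\otimes_AP$ is acyclic for
every injective $\Aop$-module $I$.
\end{thm}

\begin{proof}
By Eilenberg's swindle there are free modules $F_i$ with
$P_i\oplus F_i$ free, and $F_i$ can be taken of rank less than
$\aleph_\omega$ if $P_i$ has fewer than $\aleph_\omega$ generators.
After adding to $P$ the contractible complexes
$0\to F_i\xrightarrow{=}F_i\to0$ in degrees $i$ and $i-1$, we may
assume that $P$ is a complex of free modules.

Fix $i$, and let $B$ and $B'$ be bases of $P_i$ and $P_{i+1}$. Choose
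$n$ with $|A|\le\aleph_n$ or $|B'|\le\aleph_n$, and set
$\Phi=\Phi_n$ and $N=\Phi(A)$. Let $z=\sum_{b\in u}y_b\otimes b$ be a
cycle in $I\otimes_AP_i$, where $u\subseteq B$ is finite. For an
$A$-module $L$ and a finite set $v\subseteq B'$ consider these
subgroups of $L^u$:
\begin{align*}
  U_v(L)&=\{(\varphi(b))_{b\in u}\mid\varphi\in\Hom_A(P_i,L)
    \text{ with }\varphi\partial(w)=0\text{ for all }w\in v\}\:,\\
  V(L)&=\{(\psi\partial(b))_{b\in u}\mid\psi\in\Hom_A(P_{i-1},L)\}\:.
\end{align*}
One has $V(L)\subseteq U_{v\cup v'}(L)\subseteq U_v(L)\cap U_{v'}(L)$.
The group $U_v(L)$ is a projection of the kernel of a finite matrix,
and $V(L)$ is the image of a finite matrix. Hence, in
$N^u=\Phi(A^u)$ one has $U_v(N)=\Phi(U_v(A))$ and $V(N)=\Phi(V(A))$.

We claim that $U_v(A)=V(A)$ holds for some $v$. If not, then the
groups $U_v(A)/V(A)$ form a downward directed family of non-zero
subgroups of $A^u/V(A)$, and by the choice of $n$ at most $\aleph_n$
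of them are distinct. By Proposition~\ref{prp:sat}(a) and exactness of
$\Phi$ there is an element
\begin{equation*}
  x=(x_b)_{b\in u}\quad\text{in}\quad
  \textstyle\bigcap_vU_v(N)\setminus V(N)\:.
\end{equation*}
Consider the following equations in the unknowns $\varphi(b)$ for
$b\in B$:
\begin{equation*}
  \varphi(b)=x_b\ \text{ for }b\in u\qquad\text{and}\qquad
  \varphi\partial(w)=0\ \text{ for }w\in B'\:.
\end{equation*}
Every finite subsystem is solvable in $N$, as $x$ lies in every
$U_v(N)$. By Corollary~\ref{cor:compact} the system has a solution,
that is, a cycle $\varphi\colon P_i\to N$ in $\Hom_A(P,N)$ that
restricts to $x$. This complex is acyclic by
Proposition~\ref{prp:exact}, so one has $\varphi=\psi\partial$ for
some $\psi$. Thus $x$ belongs to $V(N)$, and this contradiction proves
the claim.

Fix $v$ with $U_v(A)=V(A)$, and consider the $\Aop$-linear maps
\begin{align*}
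  \theta\colon\Hom_A(P_i,A)&\lra I\:, &
  \varphi&\longmapsto\textstyle\sum_{b\in u}y_b\,\varphi(b)\:,\\
  \rho\colon\Hom_A(P_i,A)&\lra A^v\:, &
  \varphi&\longmapsto(\varphi\partial(w))_{w\in v}\:.
\end{align*}
If $\rho(\varphi)=0$, then $\varphi$ agrees on $u$ with some
$\psi\partial$, and hence
$\theta(\varphi)=(1\otimes\psi)(\partial z)=0$. As $I$ is injective,
$\theta$ factors through $\rho$. That is, there are elements
$y'_w\in I$ with
\begin{equation*}
  \sum_{b\in u}y_b\,\varphi(b)\:=\:\sum_{w\in v}y'_w\,\varphi\partial(w)
  \quad\text{for all }\varphi\in\Hom_A(P_i,A)\:.
\end{equation*}
Letting $\varphi$ run through the coordinate functionals of the basis
$B$, one obtains $z=\partial(\sum_{w\in v}y'_w\otimes w)$. Thus $z$ is
a boundary.
\end{proof}

The converse is known for all rings.

\begin{fct}
\label{fct:SS}
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[thms.~4.4 and 4.9]{SS}
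prove that every \Ftac\ complex of projective $A$-modules is totally
acyclic, and that the cycles of such complexes, the
\emph{projectively coresolved Gorenstein flat} modules, form the left
half of a complete hereditary cotorsion pair.
\end{fct}

\begin{cor}
\label{cor:prj}
Assume that $|A|<\aleph_\omega$ holds. A complex of projective
$A$-modules is totally acyclic if and only if it is \Ftac. In
particular, the Gorenstein projective $A$-modules are Gorenstein flat,
and they form the left half of a complete hereditary cotorsion pair.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:prj} and Fact~\ref{fct:SS}.
\end{proof}

A module $G$ is \emph{strongly Gorenstein projective} if it is the
cycle module of a totally acyclic complex of projective modules
obtained by splicing copies of one exact sequence $0\to G\to Q\to G\to0$.
The $\aleph_1$-generated case of the next result is due to Dai and
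Zhang \cite{DZ}.

\begin{cor}
\label{cor:strong}
Over any ring, a strongly Gorenstein projective module with fewer than
$\aleph_\omega$ generators is Gorenstein flat.
\end{cor}

\begin{proof}
The module $Q$ is an extension of $G$ by $G$, so it too has fewer than
$\aleph_\omega$ generators, and Theorem~\ref{thm:prj} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gorenstein flat-cotorsion modules without coherence}
\label{sec:fc}

\noindent
We use the notation of \cite{CET}. A module $C$ is \emph{cotorsion} if
$\Ext^1_A(F,C)=0$ holds for all flat modules $F$. The categories of
projective, flat, cotorsion, flat-cotorsion, and Gorenstein flat
modules are $\Prj(A)$, $\Flat(A)$, $\Cot(A)$, $\FC(A)$, and
$\GFlat(A)$. An acyclic complex $T$ of flat-cotorsion modules is
\emph{totally acyclic} if $\Hom_A(T,W)$ and $\Hom_A(W,T)$ are acyclic
for all $W$ in $\FC(A)$. The cycles of such complexes are the
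\emph{Gorenstein flat-cotorsion} modules; they form the category
$\Gor_{\FC}(A)$.

We call an acyclic complex $P$ of projective modules \emph{\Dtac} if
$\Hom_A(P,F)$ is acyclic for all flat modules $F$. The cycles of such
complexes were studied by Ding, Li, and Mao \cite{DLM} and are now
called \emph{Ding projective}. Finally, a complex is
\emph{pure-acyclic} if its tensor product with every $\Aop$-module is
acyclic; for a complex of flat modules this amounts to being acyclic
with flat cycles.

\begin{fct}
\label{fct:all}
The following hold over every ring $A$.
\begin{enumerate}
\item[(a)] (Neeman \cite[prop.~8.1 and thm.~8.6]{Nee}) For every
  complex $F$ of flat modules there is a morphism $P\to F$ with
  pure-acyclic cone, where $P$ is a complex of projective modules. For
  every complex $P$ of projective modules and every pure-acyclic
  complex $Z$ of flat modules, $\Hom_A(P,Z)$ is acyclic.
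\item[(b)] (Gillespie \cite[cor.~4.10]{Gil}; see \cite[5.1]{CET})
  Every complex embeds in a complex of cotorsion modules in such a way
  that the quotient is a pure-acyclic complex of flat modules.
\item[(c)] (Bazzoni, Cort\'es-Izurdiaga, and Estrada \cite{BCE}; see
  \cite[4.1]{CET}) The cycles of an acyclic complex $T$ of cotorsion
  modules are cotorsion. In particular, $\Hom_A(W,T)$ is acyclic for
  every flat module $W$.
\item[(d)] (\cite{SS} and \cite[sec.~5]{CELTWY}) One has
  $\Ext^1_A(G,W)=0$ for $G$ in $\GFlat(A)$ and $W$ in $\FC(A)$, and
  there is a containment $\Cot(A)\cap\GFlat(A)\subseteq\Gor_{\FC}(A)$.
\end{enumerate}
\end{fct}

\begin{lem}
\label{lem:transfer}
Let $f\colon P\to T$ be a morphism with pure-acyclic cone, where $P$
is a complex of projective modules and $T$ is a complex of
flat-cotorsion modules.
\begin{enumerate}
\item[(a)] $P$ is \Ftac\ if and only if $T$ is \Ftac.
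\item[(b)] $P$ is \Dtac\ if and only if $T$ is totally acyclic.
\end{enumerate}
Every complex of projective modules is the source of such a morphism,
and every complex of flat-cotorsion modules is the target of one.
\end{lem}

\begin{proof}
For every $\Aop$-module $N$ the morphism $N\otimes_Af$ is a
quasi-isomorphism. This proves (a) and shows that $P$ is acyclic if
and only if $T$ is acyclic.

(b): The cone of $f$ is acyclic with flat cycles, so $\Hom_A(f,W)$ is
a quasi-isomorphism for every cotorsion module $W$. With
Fact~\ref{fct:all}(c) this proves the ``only if'' part. Assume now
that $T$ is totally acyclic, so that $\Hom_A(P,W)$ is acyclic for all
flat-cotorsion modules $W$. Let $F$ be flat. By completeness of the
flat--cotorsion pair \cite{BEE} there is an exact sequence
$0\to F\to W^0\to W^1\to\cdots$ with flat cycles and each $W^j$
flat-cotorsion. By Fact~\ref{fct:all}(a) the induced morphism
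$\Hom_A(P,F)\to\Hom_A(P,W^\bullet)$ is a quasi-isomorphism. Its target
is the inverse limit of the tower of complexes $\Hom_A(P,W^{\le j})$,
where $W^{\le j}$ is the hard truncation. These complexes are acyclic
by induction on $j$, and the maps in the tower are surjective, so the
limit is acyclic.

The last assertion about targets is part of Fact~\ref{fct:all}(a).
Given $P$, let $P\to T$ be an embedding as in Fact~\ref{fct:all}(b).
The modules in $T$ are then flat-cotorsion. As the quotient is a
pure-acyclic complex of flat modules, the embedding remains a
quasi-isomorphism under every functor $N\otimes_A-$; that is, its cone
is pure-acyclic.
\end{proof}

\begin{prp}
\label{prp:crit}
For every ring $A$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] A complex of flat-cotorsion $A$-modules is totally acyclic
  if and only if it is \Ftac.
\item[(ii)] One has $\Gor_{\FC}(A)=\Cot(A)\cap\GFlat(A)$.
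\item[(iii)] Every \Dtac\ complex of projective $A$-modules is \Ftac.
\item[(iv)] Every Ding projective $A$-module is Gorenstein flat.
\end{enumerate}
\end{prp}

\begin{proof}
For a Gorenstein flat module $G$ and an injective $\Aop$-module $I$
one has $\Tor_1^A(I,G)=0$. Hence an acyclic complex of flat modules is
\Ftac\ if and only if all its cycles are Gorenstein flat. This shows
that (iii) and (iv) are equivalent.

By Fact~\ref{fct:all}(c,d) the ``if'' part of (i) always holds, and
(ii) is equivalent to the statement that Gorenstein flat-cotorsion
modules are Gorenstein flat. By the observation above, that statement
is equivalent to the ``only if'' part of (i), which in turn is
equivalent to (iii) by Lemma~\ref{lem:transfer}.
\end{proof}

We arrive at the main result. Its right coherent case is
\cite[thms.~4.4 and 5.2]{CET}.

\begin{thm}
\label{thm:main}
Let $A$ be right coherent or of cardinality less than $\aleph_\omega$.
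A complex of flat-cotorsion $A$-modules is totally acyclic if and only
if it is \Ftac, and one has
\begin{equation*}
  \Gor_{\FC}(A)\:=\:\Cot(A)\cap\GFlat(A)\:.
\end{equation*}
\end{thm}

\begin{proof}
Assume that $|A|<\aleph_\omega$ holds. A \Dtac\ complex of projective
modules is totally acyclic and hence \Ftac\ by Theorem~\ref{thm:prj}.
Now invoke Proposition~\ref{prp:crit}.
\end{proof}

Let $\StGor_{\Prj}(A)$ and $\StGor_{\FC}(A)$ be the stable categories
of the Frobenius categories of Gorenstein projective and of Gorenstein
flat-cotorsion modules. The symbols $\Ktac$, $\KFtac$, and $\Kpac$
denote homotopy categories of totally acyclic, \Ftac, and pure-acyclic
complexes. For rings of cardinality less than $\aleph_\omega$, the
next result removes all hypotheses from
\cite[cors.~5.3, 5.8, and 5.9]{CET}.

\begin{cor}
\label{cor:equiv}
If $|A|<\aleph_\omega$ holds, then $\StGor_{\FC}(A)$ is the stable
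category of cotorsion Gorenstein flat modules, and there are
triangulated equivalences
\begin{equation*}
  \StGor_{\FC}(A)\:\simeq\:\KFtac(\FC(A))\:\simeq\:
  \frac{\KFtac(\Flat(A))}{\Kpac(\Flat(A))}\:\simeq\:\StGor_{\Prj}(A)\:.
\end{equation*}
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}. Over any
ring, \cite[cor.~3.9]{CET} provides triangulated equivalences
\begin{equation*}
  \StGor_{\FC}(A)\simeq\Ktac(\FC(A))\quad\text{and}\quad
  \StGor_{\Prj}(A)\simeq\Ktac(\Prj(A))\:.
\end{equation*}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:prj} these homotopy
categories are $\KFtac(\FC(A))$ and $\KFtac(\Prj(A))$. The canonical
functor from the former to the Verdier quotient is a triangulated
equivalence over any ring by \cite[thm.~5.6]{CET}. The canonical
functor from the latter is fully faithful by the second part of
Fact~\ref{fct:all}(a). It is essentially surjective by the first part,
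since a morphism with pure-acyclic cone preserves and reflects
$\mathbf F$-total acyclicity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the cardinality bound}
\label{sec:sharp}

\noindent
From Zhang \cite{Zha} we take the idea of combining cohomological
vanishing at $\aleph_\omega$ with a periodic complex over a square
zero extension. His complex is exact against projective modules,
whereas ours has to be exact against all flat modules. This is
achieved with an ideal $X$ whose tensor product with any module is
graded in the sense of Definition~\ref{dfn:K}.

\begin{con}
\label{con:A}
Let $k$ be a field and $S$ a linearly ordered set with
$|S|\ge\aleph_\omega$. Set
\begin{equation*}
  R=k[e_\alpha\mid\alpha\in S]/(e_\alpha^2-e_\alpha\mid\alpha\in S)\:.
\end{equation*}
Let $X$ be the vector space with basis elements $\xi_E$ indexed by the
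finite subsets $E$ of $S$. Make it an $R$-module by setting
$e_\alpha\xi_E=0$ for $\alpha\in E$ and $e_\alpha\xi_E=\xi_E$ for
$\alpha\notin E$. Let
\begin{equation*}
  A\:=\:R\oplus R\varepsilon\oplus X
\end{equation*}
be the trivial extension of $R$ by $R\varepsilon\oplus X$, where
$R\varepsilon$ is free of rank one. This is a commutative ring with
$\varepsilon^2=0$, $\varepsilon X=0$, and $X^2=0$. Each $k\xi_E$ is an
ideal in $A$, and $\bar A=A/X$ is $R[\varepsilon]/(\varepsilon^2)$.

For $p\ge0$ let $L_p$ be the direct sum of the projective $R$-modules
$Re_\sigma$ over the $p$-element subsets $\sigma$ of $S$, and write
$[\sigma]$ for the generator $e_\sigma$ of the summand indexed by
$\sigma$. For $\alpha_0<\cdots<\alpha_p$ set
\begin{equation*}
  \partial^L[\alpha_0,\dots,\alpha_p]=\sum_{i=0}^p(-1)^ie_{\alpha_i}
  [\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p]\:.
\end{equation*}
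This defines a complex $L$ with $\Hom_R(L,Y)=K_S(Y)$ for every
$R$-module $Y$. On the projective $A$-module
$Q=\bigoplus_{p\ge0}A\otimes_RL_p$ define an endomorphism $\partial$ by
\begin{equation*}
  \partial=\partial^L+(-1)^p\varepsilon\quad\text{on }A\otimes_RL_p\:.
\end{equation*}
The signs ensure that $\partial^2=0$ holds, so there is a complex
\begin{equation*}
  P\:=\:\cdots\lra Q\xrightarrow{\ \partial\ }Q
  \xrightarrow{\ \partial\ }Q\lra\cdots\:.
\end{equation*}
\end{con}

\begin{prp}
\label{prp:example}
The complex $P$ from Construction~\ref{con:A} is \Dtac\ but not \Ftac.
\end{prp}

\begin{proof}
\emph{The complex $P$ is acyclic.} It suffices to show that
$X\otimes_AP$ and $\bar A\otimes_AP$ are acyclic. On $X\otimes_AQ$ the
differential is induced by $\partial^L$. The complex
$k\xi_E\otimes_RL$ is the augmented chain complex of the full simplex
on the non-empty vertex set $S\setminus E$, so it is acyclic. Hence
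$X\otimes_AP$ is acyclic. On each module $\bar A\otimes_RL_p$ the
kernel of $\varepsilon$ equals its image. Let $q=q_0+\cdots+q_p$ be a
cycle in $\bar A\otimes_AQ$ with $q_j\in\bar A\otimes_RL_j$. One has
$\varepsilon q_p=0$ and, therefore, $q_p=(-1)^p\varepsilon q'$ for some
$q'\in\bar A\otimes_RL_p$. The cycle $q-\partial q'$ has components
only in degrees less than $p$, so by induction $q$ is a boundary.

\emph{The complex $\Hom_A(P,F)$ is acyclic for every flat module $F$.}
There is an exact sequence $0\to Y\to F\to\bar F\to0$ with
$Y=X\otimes_AF$ and $\bar F=\bar A\otimes_AF$, so it is enough to
treat $Y$ and $\bar F$. For every $A$-module $M$ one has
$\Hom_A(Q,M)=\prod_{p\ge0}K_S^p(M)$, and the map induced by $\partial$
is
\begin{equation*}
  (\varphi_p)_{p\ge0}\:\longmapsto\:
  (d\varphi_{p-1}+(-1)^p\varepsilon\varphi_p)_{p\ge0}\:,
  \quad\text{where }\varphi_{-1}=0\:.
\end{equation*}
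The module $Y=\bigoplus_Ek\xi_E\otimes_AF$ is annihilated by
$\varepsilon$, and it is a graded $S$-group. As $|S|\ge\aleph_n$ holds
for all $n$, the complex $K_S(Y)$ is acyclic by
Proposition~\ref{prp:K}(b). Thus $\Hom_A(P,Y)$ is acyclic.

The $\bar A$-module $\bar F$ is flat, so the kernel of $\varepsilon$
equals its image on $\bar F$, on the summands $e_\sigma\bar F$, and on
the products $K^p_S(\bar F)$. Given a cycle $(\varphi_p)$ in
$\Hom_A(Q,\bar F)$, set $\psi_{-1}=0$ and solve recursively the
equations
\begin{equation*}
  (-1)^p\varepsilon\psi_p\:=\:\varphi_p-d\psi_{p-1}\:.
\end{equation*}
This is possible because $\varepsilon$ annihilates the right-hand
side: the cycle condition and the previous equation show that
$\varepsilon\varphi_p$ and $\varepsilon d\psi_{p-1}$ both equal
$(-1)^{p-1}d\varphi_{p-1}$. Thus $(\varphi_p)$ is the boundary of
$(\psi_p)$.

\emph{The complex $P$ is not \Ftac.} Embed
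$A/\varepsilon A=A/R\varepsilon$ in an injective module $I$, and let
$y\in I$ be the image of $1$. As $y\varepsilon=0$ holds,
$y\otimes[\varnothing]$ is a cycle in $I\otimes_AP$. If it were a
boundary, then comparison of components in $I\otimes_RL_0=I$ would give
\begin{equation*}
  y\:=\:y'\varepsilon+\sum_{\alpha\in E}y_\alpha e_\alpha
\end{equation*}
for a finite set $E\subseteq S$ and elements $y',y_\alpha\in I$. The
element $\xi_E$ annihilates $\varepsilon$ and every $e_\alpha$ with
$\alpha\in E$, so this would imply $y\xi_E=0$. That is false, as
$\xi_E$ is not in $R\varepsilon$.
\end{proof}

\begin{thm}
\label{thm:sharp}
For every cardinal $\lambda\ge\aleph_\omega$ there is a commutative
ring $A$ of cardinality $\lambda$ with
\begin{equation*}
  \Cot(A)\cap\GFlat(A)\:\subsetneq\:\Gor_{\FC}(A)\:.
\end{equation*}
Over this ring there is a totally acyclic complex of flat-cotorsion
modules that is not \Ftac, and there is a Ding projective module that
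is not Gorenstein flat.
\end{thm}

\begin{proof}
Apply Construction~\ref{con:A} with $k=\mathbb F_2$ and $|S|=\lambda$;
the ring $A$ has cardinality $\lambda$. By
Proposition~\ref{prp:example} it violates condition (iii) in
Proposition~\ref{prp:crit}, and hence all four conditions. By
Fact~\ref{fct:all}(c,d) the failure takes the asserted form.
\end{proof}

\begin{rmk}
For an infinite cardinal $\lambda$, Theorems~\ref{thm:main} and
\ref{thm:sharp} show that $(\ast)$ holds for all rings of cardinality
$\lambda$ if and only if $\lambda<\aleph_\omega$. The bounds on the
number of generators in Theorem~\ref{thm:prj} and
Corollary~\ref{cor:strong} are optimal as well. Indeed, for
$|S|=\aleph_\omega$ the module $Q$ and its quotient
$\operatorname{im}\partial=\ker\partial$ are $\aleph_\omega$-generated.
The latter is strongly Gorenstein projective, and it is not Gorenstein
flat, since it is the only cycle module of $P$.
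\end{rmk}

\end{document}
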